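\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\E{\mathbb E}
\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cO{\mathcal O}\def\cC{\mathcal C}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[A short proof of the sharp mixing LLT with infinite horizon]
{A short proof of the sharp mixing local limit theorem for Lorentz gases
with infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mixing local limit theorem with sharp error term
of P\`ene and Terhesiu for the Sinai billiard map with infinite horizon.
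The required spectral expansions are read off from characteristic functions
at short times, and the law of long free flights is computed from the angle at
which they cross a corridor. The $C^4$ assumption of the original theorem
is not needed. The mixing rates in infinite measure and the tail of the first
return time to the initial cell follow from the same estimates.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Lorentz gas}
A point particle travels at unit speed among a periodic array of convex
obstacles, in the plane ($d=2$) or in a tube ($d=1$), and bounces off them
elastically. Let $\kappa_n\in\Z^d$ be its change of cell after $n$ collisions.
We suppose that the obstacles leave infinite corridors open. Then $\kappa_1$
has infinite variance, and $\kappa_n$ is typically of size $\sqrt{n\log n}$.

\subsection*{Previous results}
The central limit theorem with this normalization was predicted by Bleher
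\cite{Bleher}. Sz\'asz and Varj\'u \cite{SV07} proved it, together with the
local limit theorem (LLT), using the towers of \cite{Young,Chernov} and the
method of B\'alint and Gou\"ezel \cite{BG}. First order mixing for the Lorentz
map is due to P\`ene \cite{Pene}. P\`ene and Terhesiu \cite[Theorem~2.2]{PT}
then obtained a mixing LLT with a sharp error term, and with a second term
which becomes dominant when one of the observables is centred.

Their proof starts from the decomposition $P_t^n=\lambda_t^n\Pi_t+N_t^n$ of
the twisted transfer operator given in \cite{SV07}. Since $t\mapsto P_t$ has
little regularity, expanding $\Pi_t$ and $\lambda_t$ is the main difficulty.
In \cite{PT} this is done by inducing on the base of the tower, expanding
resolvents on the base and on the tower, and expanding the point
probabilities of $\kappa_1$ to second order under a $C^4$ assumption.
Related estimates were later obtained by operator renewal theory \cite{MPT}
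and, for circular obstacles, on spaces of distributions \cite{BBT}.

\subsection*{Method of proof}
We start from the same decomposition, but use no regularity of $P_t$ or
$\Pi_t$ in $t$. What we retain is that the \emph{numbers}
$F_n(t)=\E[\phi\,e^{it\cdot\kappa_n}\psi\circ\bar T^n]$ form a geometric
sequence of ratio $\lambda_t$, up to an exponentially small error. The ratio
and the coefficient of this sequence can therefore be computed at a time
$m$ which is a small power of $1/|t|$. At such a time $t\cdot\kappa_m$ is
still small. Taylor's formula gives the coefficient, and a covariance bound
gives $\lambda_t=\E[e^{it\cdot\kappa_1}]+O(|t|^2)$. To evaluate this last
expectation we never ask which obstacle ends a long flight. The angle at which
the flight crosses its corridor has an explicit law, and it determines
$\kappa_1$ up to a bounded error.

Apart from the tower and its spectral decomposition, the only result on
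billiards that we quote is the standard growth lemma. Several ideas come from
earlier work. Comparing at a time that depends on the perturbation underlies
the theorem of Keller and Liverani \cite{KL}, and expansions of $\lambda_t$ are
deduced from characteristic functions in \cite{HP}. Lemma~\ref{two} is a
variant of \cite[Lemma~16]{SV07}. The growth lemma and truncation were used by
Chernov and Dolgopyat \cite[Proposition~9.1]{CD} to bound correlations of free
flights, and a twisted form of their bound is applied to $\lambda_t$ in
\cite{BBT}. The approximation of observables and the Fourier inversion are as
in \cite{Pene,PT}.

\subsection*{Outline of the paper}
Section~\ref{model} contains the statements. In Section~\ref{key} we recall
the spectral decomposition and state two key propositions. Section~\ref{flights}
treats long free flights, and the propositions are proved in
Sections~\ref{seclambda} and~\ref{secc}. The LLT and the mixing rates are
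deduced in Section~\ref{secLLT}, and the return time estimate in the Appendix.

\section{Model and main results}\label{model}

Consider finitely many bounded open convex sets $\cO_j\subset\R^2$ with $C^3$
boundary and curvature $\mathfrak c>0$. The obstacles $\cO_j+\ell$,
$\ell\in\Z^2$, are assumed to have pairwise disjoint closures. Let $Q$ be the
complement of their union, and let $(\bar M,\bar T,\bar\mu)$ be the collision
map of the billiard in $\bar Q=Q/\Z^2$. If $r$ is arclength on $\partial\bar Q$
and $\varphi\in[-\frac\pi2,\frac\pi2]$ is the angle from the normal to the
outgoing velocity, then
\[
d\bar\mu=\frac{\cos\varphi\,dr\,d\varphi}{2|\partial\bar Q|}\,.
\]
We write $\E$ for the expectation with respect to $\bar\mu$, and
$\Cov(u,v)=\E[uv]-\E[u]\E[v]$. The notation $a\ll b$ means $a=O(b)$.

The \emph{flight} of $x\in\bar M$ is the segment of $Q$ which starts at the
position of $x$ on some $\partial\cO_j$ and ends at the next collision, on some
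$\partial\cO_{j'}+\ell$. We set $\kappa(x)=\ell$ if $d=2$, and we take for
$\kappa(x)$ the first coordinate of $\ell$ if $d=1$. Put
\[
Z_j:=\kappa\circ\bar T^j\quad(j\in\Z),\qquad \kappa_n:=Z_0+\dots+Z_{n-1}\,.
\]
By time reversal, $\kappa_n$ and $-\kappa_n$ have the same law. The Lorentz
map is $T(x,L)=(\bar Tx,L+\kappa(x))$ on $M=\bar M\times\Z^d$. It preserves
the product $\mu$ of $\bar\mu$ and the counting measure.

A \emph{corridor} is a connected component of the union of all the lines of a
given direction contained in $Q$. We allow corridors of width zero. The set
$\cC$ of corridors modulo $\Z^2$ is finite, and each $C\in\cC$ is parallel to
a primitive vector $w_C\in\Z^2$ (Lemma~\ref{geom}). Let $\mathfrak d_C$ be the
width of $C$, and let $\Sigma^2$ be the upper left $d\times d$ block of
\[
\frac1{|\partial\bar Q|}\sum_{C\in\cC}\frac{\mathfrak d_C^2}{|w_C|}\,
w_C\otimes w_C\,.
\]
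\textbf{We assume that $\Sigma^2$ is invertible.} Let $\Phi$ be the centred
Gaussian density with covariance matrix $\Sigma^2$, and let
\[
b_n:=\sqrt{n\log(n\log n)}\,.
\]

Let $R_0=\{|\varphi|=\pi/2\}$. For $a\le0\le b$, let $\xi_a^b$ be the partition
of $\bar M\setminus\bigcup_{j=a}^b\bar T^{-j}R_0$ into connected components.
Fix $\eta\in(0,1)$ and set, for $\phi:\bar M\to\C$,
\[
\|\phi\|_{(\eta)}:=\|\phi\|_\infty+\sup_{k\ge0}\ \sup_{A\in\xi_{-k}^k}\
\sup_{x,y\in A}\eta^{-k}|\phi(x)-\phi(y)|\,.
\]
Our main result is \cite[Theorem~2.2]{PT}, without the assumption made there
that $\partial Q$ is $C^4$ where it touches a corridor.

\begin{theo}[Mixing local limit theorem]\label{main}
Let $\phi,\psi:\bar M\to\C$ be measurable, with
$\|\phi\|_{(\eta)}+\|\psi\|_{(\eta)}<\infty$. The series in
\[
\mathfrak K(\phi,\psi):=\E[\psi]\sum_{j\ge0}\E[Z_j\phi]
+\E[\phi]\sum_{j\le-1}\E[Z_j\psi]
\]
converge absolutely and, as $n\to\infty$, uniformly in $N\in\Z^d$,
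\begin{align*}
\E\big[\phi\,1_{\{\kappa_n=N\}}\,\psi\circ\bar T^n\big]
={}&\frac{\E[\phi]\E[\psi]}{b_n^d}
\left(\Phi\Big(\frac N{b_n}\Big)+O\Big(\frac1{\log n}\Big)\right)\\
&-\nabla\Phi\Big(\frac N{b_n}\Big)\cdot\frac{\mathfrak K(\phi,\psi)}{b_n^{d+1}}
+O\left(\frac{\|\phi\|_{(\eta)}\|\psi\|_{(\eta)}}{b_n^{d+1}\log n}\right).
\end{align*}
The implied constants depend only on $Q$ and $\eta$.
\end{theo}

The next two statements correspond to Theorems~2.4, 2.5 and~2.1 of \cite{PT}.
For $\phi:M\to\C$ we write $\phi_L=\phi(\cdot,L)$.

\begin{theo}[Decorrelation in infinite measure]\label{decor}
Let $\gamma\in(0,2]$ and let $\phi,\psi:M\to\C$ be measurable, with
\[
\sum_{L\in\Z^d}\Big(\|\phi_L\|_{(\eta)}+\|\psi_L\|_{(\eta)}
+|L|^\gamma\big(\|\phi_L\|_\infty+\|\psi_L\|_\infty\big)\Big)<\infty\,.
\]
Set $I_n:=\int_M\phi\cdot\psi\circ T^n\,d\mu$.
\begin{itemize}
\item[(a)] For every integer $m\ge0$,
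\[
\sum_{j=0}^m(-1)^j\binom mjI_{n+j}
=\frac{\Phi(0)\mu(\phi)\mu(\psi)}{n^mb_n^d}\prod_{j=0}^{m-1}\Big(\frac d2+j\Big)
+O\Big(\frac1{n^mb_n^d\log n}\Big).
\]
\item[(b)] If $\gamma>1$, then
\[
I_n=\frac{\Phi(0)\mu(\phi)\mu(\psi)}{b_n^d}\Big(1+O\Big(\frac1{\log n}\Big)\Big)
+O\Big(\frac1{b_n^{d+1}\log n}\Big).
\]
\item[(c)] If $\gamma\le1$ and $\phi_L=(1_{L=N}+1_{L=-N}-2\cdot1_{L=0})\,h$,
where $N\in\Z^d$ is fixed and $\|h\|_{(\eta)}<\infty$, then
\[
I_n=-\frac{\Phi(0)\E[h]\mu(\psi)}{b_n^{d+2}}
\Big(\Sigma^{-2}N\cdot N+O\Big(\frac1{\log n}\Big)\Big)
+O\big(b_n^{-d-2-\gamma}\big).
\]
\end{itemize}
\end{theo}

\begin{theo}[Tail of the first return time]\label{return}
Let $\tau_0:=\min\{n\ge1:\kappa_n=0\}$. As $N\to\infty$,
\[
\bar\mu(\tau_0>N)\sim\frac{2\pi\sqrt{\det\Sigma^2}}{\log\log N}\quad\mbox{if }d=2,
\qquad
\bar\mu(\tau_0>N)\sim\sqrt{\frac{2\Sigma^2\log N}{\pi N}}\quad\mbox{if }d=1.
\]
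\end{theo}

\begin{rem}
Theorem~\ref{decor} corrects two points in the statements of the arXiv version
of \cite{PT}. First, the leading term in (a) is displayed there with the
opposite sign for even $m$. Second, H\"older regularity is listed there for
$\phi$ only, although the proof also uses it for $\psi$. It cannot simply be
dropped. Indeed, let $\phi\ne0$ be real, centred and supported in
$M_0=\bar M\times\{0\}$. The choice
$\psi=1_{M_0}\operatorname{sign}(\phi\circ T^{-n})$ gives $I_n$ of order
$b_n^{-d}$ by Theorem~\ref{main}. By the uniform boundedness principle, (a)
with $m=0$ then fails for some bounded $\psi$ supported in $M_0$.
\end{rem}

\section{Key technical estimates}\label{key}

We first recall what we need about Young towers \cite{Young,Chernov}. The
billiard map and a one-sided tower $(\Delta,f,\mu_\Delta)$ are factors of one
probability preserving system, under maps $\mathfrak p_1$ and $\mathfrak p_2$
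respectively. There are a separation time $s$ on $\Delta$ and a constant
$\varsigma\in(0,1)$ with the following properties.
\begin{itemize}
\item[(Y1)] If $u$ is constant on the atoms of $\xi_0^k$, then
$u\circ\mathfrak p_1=\hat u\circ\mathfrak p_2$ for a function $\hat u$ on
$\Delta$ such that $\hat u(y)=\hat u(y')$ whenever $s(y,y')>k$. This applies to
$u=\kappa$ with $k=1$.
\item[(Y2)] The transfer operator $P$ of $(f,\mu_\Delta)$ satisfies $P1=1$ and
$P^ku(x)=\sum_{f^ky=x}J_k(y)u(y)$ with $J_k>0$. If $s(x,x')\ge1$, the preimages
$y$ of $x$ and $y'$ of $x'$ under $f^k$ can be paired so that $s(y,y')>k$ and
$|J_k(y)-J_k(y')|\ll J_k(y)\varsigma^{s(x,x')}$, uniformly in $k$.
\end{itemize}
Young's Banach space $\cB$ satisfies
\begin{equation}\label{norm}
\|u\|_{L^1(\mu_\Delta)}\ll\|u\|_\cB\ll\|u\|_\infty
+\sup_{s(x,x')\ge1}\varsigma^{-s(x,x')}|u(x)-u(x')|\,,
\end{equation}
and the operators $P_t:=P(e^{it\cdot\hat\kappa}\,\cdot)$ act on $\cB$. The
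following result of Sz\'asz and Varj\'u \cite{SV07}, which builds on
\cite{KL,SV04,BG}, is also the point of departure of \cite{PT}.
\begin{itemize}
\item[(Y3)] There are $\beta_0>0$ and $\theta\in(0,1)$ such that, uniformly in
$|t|\le\beta_0$ and $n\ge1$,
\[
P_t^n=\lambda_t^n\Pi_t+N_t^n,\qquad\|N_t^n\|_\cB\ll\theta^n .
\]
Here $\lambda_t$ is an eigenvalue of $P_t$ with eigenprojector $\Pi_t$,
$\lambda_0=1$ and $\Pi_0u=\int u\,d\mu_\Delta$. Moreover, for each $\beta>0$
there is $\theta_\beta\in(0,1)$ such that $\|P_t^n\|_\cB\ll\theta_\beta^n$,
uniformly in $t\in[-\pi,\pi]^d$ with $|t|\ge\beta$.
\end{itemize}
Note that $|\lambda_t|\le1$, since $P_t$ is a contraction of $L^1(\mu_\Delta)$.

The tower is used only in the next lemma. For $a\le b$, let $\cF_a^b$ be the
$\sigma$-algebra generated by $\bar T^{-a}\xi_0^{b-a}$ and the null sets. For
$0\le j\le k$, the map $\bar T^j$ sends the atoms of $\xi_0^k$ homeomorphically
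onto those of $\xi_{-j}^{k-j}$. Hence $\cF_a^b$ is generated by $\xi_a^b$ when
$a\le0\le b$, and $\cF_a^b$ increases with the interval $[a,b]$. We write
$u\in\cF_a^b$ if $u$ is $\cF_a^b$-measurable. For example, $Z_j\in\cF_j^{j+1}$.

\begin{lem}\label{tower}
\emph{(a)} Let $h\in\cF_{-k}^0$ and $g\in\cF_0^k$ be bounded by $1$, and set
$G_n(t):=\E[h\,e^{it\cdot\kappa_n}g\circ\bar T^n]$. Uniformly in $k,h,g$ and
$n\ge m\ge1$,
\begin{align}
G_n(t)&=\lambda_t^{n-m}G_m(t)+O(\theta^m)&&\mbox{if }|t|\le\beta_0,\label{rec}\\
G_n(t)&=O(\theta_\beta^n)&&\mbox{if }t\in[-\pi,\pi]^d,\ |t|\ge\beta.\label{far}
\end{align}
\emph{(b)} Let $u\in\cF_a^b$ and $v\in\cF_{a'}^{b'}$, where the intervals $[a,b]$
and $[a',b']$, in either order, are at distance at least $n$. Then
\begin{equation}\label{mix}
|\Cov(u,v)|\ll\theta^{n/3}\|u\|_\infty\|v\|_{L^{3/2}}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $H$ be the function on $\Delta$ associated with $h\circ\bar T^k$ by (Y1).
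It takes equal values at the paired preimages of (Y2), so (Y2) and \eqref{norm}
give $\|P^kH\|_\cB\ll1$. Composing the integrand of $G_n$ with $\bar T^k$, we get
\[
G_n(t)=\int_\Delta\hat g\;P_t^n(P^kH)\,d\mu_\Delta\,.
\]
Now \eqref{far} follows from (Y3). So does \eqref{rec}, because
$P_t^n-\lambda_t^{n-m}P_t^m=N_t^n-\lambda_t^{n-m}N_t^m$.

At $t=0$ the same formula gives $G_n(0)=\E[h]\E[g]+O(\theta^n)$. By
stationarity, $|\Cov(u,v)|\ll\theta^n\|u\|_\infty\|v\|_\infty$ for bounded $u,v$
as in (b). If $\|v\|_{L^{3/2}}=1$, truncating $v$ at height $R$ gives
$|\Cov(u,v)|\ll(R\theta^n+R^{-1/2})\|u\|_\infty$. Take $R=\theta^{-2n/3}$.
\end{proof}

Theorem~\ref{main} will follow from two expansions.

\begin{prop}\label{proplambda}
As $t\to0$, $\lambda_t=1-\Sigma^2t\cdot t\,\log(1/|t|)+O(|t|^2)$.
\end{prop}

\begin{prop}\label{propc}
For every small enough $\beta>0$ there is $\rho\in(0,1)$ such that the following
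holds, uniformly in $\|\phi\|_{(\eta)},\|\psi\|_{(\eta)}\le1$. We have
$\E[Z_j\phi]=O(\rho^{|j|})$ for $j\in\Z$. The quantity
$F_n(t):=\E[\phi\,e^{it\cdot\kappa_n}\psi\circ\bar T^n]$ is $O(\rho^n)$ for
$t\in[-\pi,\pi]^d$ with $|t|>\beta$. For $|t|\le\beta$,
\[
F_n(t)=\lambda_t^n\big(c_t(\phi,\psi)+O(\rho^n)\big),
\]
where $c_t$ is a bilinear form satisfying
\[
c_t(\phi,\psi)=\E[\phi]\E[\psi]+it\cdot\mathfrak K(\phi,\psi)+O(|t|^{4/3})\,.
\]
\end{prop}

\section{Estimates on long free flights}\label{flights}

In this section $d=2$ and $\Sigma^2$ may be singular. Lemmas~\ref{one}
and~\ref{two} for $d=1$ follow by taking first coordinates. Observe that
$\kappa(x)$ differs by $O(1)$ from the vector joining the two ends of the
flight of $x$.

Fix a small $\alpha_0>0$. For $C\in\cC$, let $E_C$ be the set of $x\in\bar M$
whose flight meets a $\Z^2$-translate of $C$ and makes an angle
$\alpha=\alpha(x)\in[0,\alpha_0)$ with the line $\R w_C$.

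\begin{lem}\label{geom}
Every corridor has a rational direction, and $\cC$ is finite. If $\alpha_0$ is
small enough, then:
\begin{itemize}
\item[(a)] the sets $E_C$ are disjoint, $\kappa$ is bounded outside their union,
and $|\kappa|\ll1/\alpha$ on $E_C$;
\item[(b)] almost everywhere on $E_C$,
\[
\kappa=\pm\frac{\mathfrak d_C}\alpha\,\frac{w_C}{|w_C|}+O(1)
\quad\mbox{and}\quad\cos\varphi\circ\bar T\ll\sqrt\alpha\,;
\]
\item[(c)] the image of $\bar\mu|_{E_C}$ under $\alpha$ has density
$2|w_C|\sin\alpha/|\partial\bar Q|$ on $(0,\alpha_0)$.
\end{itemize}
\end{lem}

\begin{proof}
The $\Z^2$-translates of a line are dense if its direction is irrational, and
are $1/|w|$ apart if it is parallel to a primitive $w\in\Z^2$. For a line
contained in $Q$, they all avoid a fixed disc. This leaves finitely many
directions $w$. Fix one of them, and call the open strip $\cO+\R w$ the
\emph{shadow} of the obstacle $\cO$. The shadows form a periodic, locally finite
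family, and the corridors parallel to $w$ are the components of the complement
of their union. So $\cC$ is finite.

Consider the open chord of $\cO$ joining the two sides of its shadow. It lies in
$\cO$, and its translates by $\Z w$ cut the shadow into congruent
parallelograms. Hence a segment contained in $Q$ has length $O(1)$ inside each
shadow. If its angle with $\R w$ is less than a small enough $\alpha_0$, it
cannot pass from one side of a shadow to the other. It then meets boundedly many
shadows and at most one corridor parallel to $w$, and \emph{its length outside
this corridor is $O(1)$}.

Flights making an angle at least $\alpha_0$ with every corridor have bounded
length. Otherwise suitable translates of them would accumulate on a line of the
closed set $Q$ parallel to no corridor. Taking $2\alpha_0$ less than the angle
between any two non-parallel corridors, we obtain (a).

Modulo $\Z^2$, the boundary $\partial Q$ touches $C$ at finitely many points. So
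almost every flight in $E_C$ has both ends outside the corridor and crosses it
completely. Its length is $\mathfrak d_C/\sin\alpha+O(1)$, which gives the first
part of (b). Its end point $q$ is at distance $O(\alpha)$ from the corridor. The
obstacle hit at $q$ contains a disc of fixed radius $r_0$ tangent at $q$. Let
$\omega$ be the angle between its outer normal at $q$ and the normal to the
corridor pointing from the obstacle to the corridor. The disc does not enter the
corridor, so $r_0(1-\cos\omega)\ll\alpha$. Hence
$\cos\varphi\circ\bar T\le\alpha+\omega\ll\sqrt\alpha$.

Finally, let $\vartheta^+$ be the angle giving the direction of the flight. Then
$2|\partial\bar Q|\,d\bar\mu=\cos\varphi\,dr\,d\vartheta^+$, and for fixed
$\vartheta^+$ the element $\cos\varphi\,dr$ is the width of a parallel beam. Up
to a null set, the flights in $E_C$ with a given direction correspond
bijectively to the points of one side of $C$ modulo $\Z w_C$. Their total width
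is therefore $|w_C|\sin\alpha$. Each $\alpha$ corresponds to four directions,
which gives (c).
\end{proof}

\begin{lem}\label{one}
We have $\bar\mu(|\kappa|>R)\ll R^{-2}$ and, as $t\to0$,
\[
\E[e^{it\cdot\kappa}]=1-\Sigma^2t\cdot t\,\log(1/|t|)+O(|t|^2)\,.
\]
In particular $\kappa\in L^p$ for every $p<2$, and $\E[\kappa]=0$.
\end{lem}

\begin{proof}
The tail bound follows from (a) and (c) of Lemma~\ref{geom}. By symmetry,
$1-\E[e^{it\cdot\kappa}]=\E[1-\cos(t\cdot\kappa)]$. The complement of
$\bigcup_CE_C$ contributes $O(|t|^2)$ to this expectation. Put
$z=\mathfrak d_C|t\cdot w_C|/|w_C|$. Since $|\cos(x+y)-\cos x|\le|y|(|x|+|y|)$,
part (b) gives $\cos(t\cdot\kappa)=\cos(z/\alpha)+O(|t|^2/\alpha)$ on $E_C$. By
(c) and $\sin\alpha=\alpha+O(\alpha^3)$, the contribution of $E_C$ is
\[
\frac{2|w_C|}{|\partial\bar Q|}\int_0^{\alpha_0}
\Big(1-\cos\frac z\alpha\Big)\alpha\,d\alpha+O(|t|^2)\,.
\]
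The integral vanishes if $z=0$. Otherwise it equals
\[
z^2\int_{z/\alpha_0}^\infty\frac{1-\cos u}{u^3}\,du
=\frac{z^2}2\log\frac1z+O(z^2)=\frac{z^2}2\log\frac1{|t|}+O(|t|^2)\,,
\]
because $z/|t|$ is bounded. Summing over $C\in\cC$ gives the expansion.
\end{proof}

We next show that two long flights are much less likely than one. Orient the
coordinates so that the angle $\nu(r)$ of the normal satisfies
$\nu'=\mathfrak c$. The outgoing and incoming directions are then
$\vartheta^+=\nu+\varphi$ and $\vartheta^-=\nu-\varphi+\pi$, and
$\vartheta^-\circ\bar T=\vartheta^+$.

An \emph{unstable curve} is a $C^2$ graph $\varphi(r)$ with
$\min\mathfrak c\le\varphi'\le\max\mathfrak c+1/\tau_{\min}$ and $|\varphi''|$
bounded by a fixed large constant, where $\tau_{\min}$ is the minimal length of
a flight. It is \emph{homogeneous} if it lies in one of the strips
\[
\mathbb H_{\pm k}=\{(k+1)^{-2}\le\tfrac\pi2\mp\varphi\le k^{-2}\},\qquad k\ge k_0,
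\]
or in the remaining central strip; here $k_0$ is a fixed large integer. We use
the growth lemma \cite[Chapter~5]{CM} in the following form, which is
\cite[Lemma~3.2]{DZ} with time reversed. It holds for finite and infinite
horizon.
\begin{itemize}
\item[(G)] If $W$ is a homogeneous unstable curve and $n\ge0$, then, up to a set
of zero length, $\bar T^nW$ is a countable union of homogeneous unstable curves
$W_i$ such that $\sum_i\sup_{W_i}\mathrm{Jac}(\bar T^{-n}|_{W_i})\ll1$, uniformly
in $W$ and $n$. The Jacobians are taken with respect to arclength.
\end{itemize}

\begin{lem}\label{two}
Uniformly in $j\ge1$,
\begin{equation}\label{double}
\bar\mu(|Z_0|>R,\ |Z_j|>R)\ll R^{-9/4}\,.
\end{equation}
Consequently there is $\eps\in(0,1)$ such that, uniformly in $j\ge1$ and $R\ge1$,
\begin{equation}\label{UI}
\E\big[|Z_0|\,|Z_j|\,1_{\{|Z_0|>R\}}\big]\ll R^{-\eps}\,.
\end{equation}
\end{lem}

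\begin{proof}
Let $R$ be large. By Lemma~\ref{geom}(a), $|\kappa|>R$ implies
$\vartheta^+\in\Theta_R$, where $\Theta_R$ is a union of boundedly many arcs of
length $O(1/R)$. Unstable curves have bounded length, and along them the
derivative of $\vartheta^+$ with respect to arclength lies between two positive
constants. So each of them meets $\{|\kappa|>R\}$ in a set of length $O(1/R)$.
By (G), for every homogeneous unstable curve $W$,
\begin{equation}\label{curve}
\Leb_W(|Z_{j-1}|>R)\ll1/R\,.
\end{equation}

By Lemma~\ref{geom}(b), almost every point of $\bar T\{|\kappa|>R\}$ has
$\vartheta^-\in\Theta_R$ and $\cos\varphi\ll R^{-1/2}$. It thus lies in some
$\mathbb H_{\pm k}$ with $k\ge cR^{1/4}$, for a constant $c>0$. On each obstacle
and in each strip, a level set of $\vartheta^-$ is a homogeneous unstable curve,
since it satisfies $\varphi'=\mathfrak c$. In the coordinates $(r,\vartheta^-)$,
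the density of $\bar\mu$ on $\mathbb H_{\pm k}$ is $O(k^{-2})$. Integrating
\eqref{curve} over these level sets, we obtain
\[
\bar\mu\big(\bar T\{|\kappa|>R\}\cap\{|Z_{j-1}|>R\}\big)
\ll|\Theta_R|\sum_{k\ge cR^{1/4}}k^{-2}R^{-1}\ll R^{-9/4}\,.
\]
By invariance of $\bar\mu$, this is \eqref{double}.

Thus, uniformly in $j$, $\min(|Z_0|,|Z_j|)$ is bounded in $L^p$ for every
$p<9/4$, while $\max(|Z_0|,|Z_j|)$ is bounded in $L^p$ for every $p<2$. Since
$\frac49+\frac12<1$ and $\bar\mu(|Z_0|>R)\ll R^{-2}$, H\"older's inequality
with three factors gives \eqref{UI}.
\end{proof}

\section{Expansion of $\lambda_t$: proof of Proposition~\ref{proplambda}}
\label{seclambda}

Set $\chi_m(t):=\E[e^{it\cdot\kappa_m}]$. We claim that, uniformly in $m\ge1$,
\begin{equation}\label{indep}
\chi_{m+1}(t)=\chi_1(t)\chi_m(t)+O(|t|^2)\,.
\end{equation}
Put $u=e^{it\cdot Z_0}-1$ and
$v_j=(e^{it\cdot Z_j}-1)e^{it\cdot(Z_{j+1}+\dots+Z_m)}$. The sum
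$v_1+\dots+v_m$ telescopes to $e^{it\cdot(Z_1+\dots+Z_m)}-1$, so
\[
\chi_{m+1}(t)-\chi_1(t)\chi_m(t)=\sum_{j=1}^m\Cov(u,v_j)\,.
\]
We have $u\in\cF_0^1$, $v_j\in\cF_j^{m+1}$, $|u|\le|t||Z_0|$ and
$|v_j|\le|t||Z_j|$. For the part $u1_{\{|Z_0|\le R\}}$ of $u$ we use
\eqref{mix}. For the part $u1_{\{|Z_0|>R\}}$ we use \eqref{UI} and
$\E[|Z_0|1_{\{|Z_0|>R\}}]\ll R^{-1}$. This gives
\[
|\Cov(u,v_j)|\ll|t|^2\big(R\,\theta^{j/3}+R^{-\eps}\big)\,.
\]
With $R=\theta^{-j/6}$ these bounds are summable in $j$, which proves
\eqref{indep}.

On the other hand, \eqref{rec} with $h=g=1$ gives
$\chi_{m+1}(t)=\lambda_t\chi_m(t)+O(\theta^m)$. Therefore
\[
(\lambda_t-\chi_1(t))\,\chi_m(t)=O(|t|^2+\theta^m)\,.
\]
Choose $m=\lceil|t|^{-1/2}\rceil$. Then $\theta^m\ll|t|^2$, and
$|\chi_m(t)-1|\le m|t|\,\E|\kappa|\le\frac12$ for small $t$. Hence
$\lambda_t=\chi_1(t)+O(|t|^2)$, and Lemma~\ref{one} completes the proof.\qed

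\section{Expansion of $c_t$: proof of Proposition~\ref{propc}}\label{secc}

Let $\rho=\max(\eta,\theta)^{1/24}$. Set $\phi^{(k)}:=\E[\phi\,|\,\cF_{-k}^k]$,
and define $\psi^{(k)}$ likewise. These functions are bounded by $1$, and
$\|\phi-\phi^{(k)}\|_\infty,\|\psi-\psi^{(k)}\|_\infty\le\eta^k$.

\subsection{Existence of $c_t$}
Let $k=\lfloor n/8\rfloor$ and put
\[
h=(\phi^{(k)}e^{it\cdot\kappa_k})\circ\bar T^{-k}\in\cF_{-2k}^0\,,\qquad
g=e^{it\cdot\kappa_k}\,\psi^{(k)}\circ\bar T^k\in\cF_0^{2k}\,.
\]
For $l\in\{n,n+1\}$ we have
\[
\phi^{(k)}e^{it\cdot\kappa_l}\,\psi^{(k)}\circ\bar T^l
=\big(h\,e^{it\cdot\kappa_{l-2k}}\,g\circ\bar T^{l-2k}\big)\circ\bar T^k .
\]
In the notation of Lemma~\ref{tower}, this gives
$F_l(t)=G_{l-2k}(t)+O(\eta^k)$. By \eqref{far}, $F_n(t)$ is exponentially small,
uniformly in $t\in[-\pi,\pi]^d$ with $|t|>\beta$. By \eqref{rec},
\[
F_{n+1}(t)=\lambda_tF_n(t)+O(\rho^{2n})\qquad(|t|\le\beta_0)\,.
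\]
By Proposition~\ref{proplambda}, $|\lambda_t|\ge\rho$ for $|t|\le\beta$ if
$\beta$ is small. The increments of the sequence $\lambda_t^{-n}F_n(t)$ are
then $O(\rho^n)$. So it has a limit $c_t(\phi,\psi)$, and for every $n\ge1$,
\begin{equation}\label{limit}
c_t(\phi,\psi)=\lambda_t^{-n}F_n(t)+O(\rho^n)\,.
\end{equation}

\subsection{Evaluation at a short time}
Replace $\phi$ by $\phi^{(\lfloor|j|/2\rfloor)}$ and use \eqref{mix}. Since
$\E[Z_j]=0$, we obtain
\begin{equation}\label{corr}
\E[Z_j\phi]=O(\rho^{4|j|})\qquad(j\in\Z),
\end{equation}
and the same bound holds for $\psi$. Next, replace $\phi,\psi$ by
$\phi^{(k)},\psi^{(k)}$ with $k=\lfloor m/8\rfloor$. Then \eqref{mix} gives
\begin{align*}
\E[\phi\cdot\psi\circ\bar T^m]&=\E[\phi]\E[\psi]+O(\rho^{2m}),\\
\E[\phi Z_j\cdot\psi\circ\bar T^m]&=\E[Z_j\phi]\E[\psi]+O(\rho^{2m})
&&(0\le j<m/2),\\
\E[\phi\cdot Z_j\,\psi\circ\bar T^m]&=\E[\phi]\E[Z_{j-m}\psi]+O(\rho^{2m})
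&&(m/2\le j<m).
\end{align*}
Indeed, for $m\ge4$, the two factors separated by the dot become measurable with
respect to intervals at distance at least $m/4$. One of them is bounded and the
other is bounded in $L^{3/2}$. Summing over $j$ and using \eqref{corr}, we get
\[
\E[\phi\,\kappa_m\,\psi\circ\bar T^m]=\mathfrak K(\phi,\psi)+O(\rho^m)\,.
\]
Since $|e^{ix}-1-ix|\le2|x|^{3/2}$ and
$\|\kappa_m\|_{L^{3/2}}\le m\|\kappa\|_{L^{3/2}}$, it follows that
\begin{equation}\label{taylor}
F_m(t)=\E[\phi]\E[\psi]+it\cdot\mathfrak K(\phi,\psi)
+O\big(\rho^m+(m|t|)^{3/2}\big)\,.
\end{equation}
For $t\neq0$, choose $m=\lceil|t|^{-1/9}\rceil$. The error in \eqref{taylor} is
then $O(|t|^{4/3})$, and $\lambda_t^{-m}=1+O(|t|^{4/3})$ by
Proposition~\ref{proplambda}. Hence \eqref{limit} with $n=m$ gives the expansion
of $c_t$. For $t=0$, let $m\to\infty$. Finally we increase $\rho$, if necessary,
to cover the range $|t|>\beta$.\qed

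\section{Expansions in the local limit theorem and mixing rates}\label{secLLT}

\subsection{Gaussian approximation}
Since $\Sigma^2$ is positive definite, we can fix $\beta<1/e$ and $c>0$ such that
Proposition~\ref{propc} applies and $|\lambda_t|\le e^{-c|t|^2\log(1/|t|)}$ for
$|t|\le\beta$. Set $q_n(t):=\frac12b_n^2\,\Sigma^2t\cdot t$. Only the case $m=0$
of the next lemma is needed for Theorem~\ref{main}.

\begin{lem}\label{gauss}
For every real $\ell\ge0$ and every integer $m\ge0$,
\[
\int_{\R^d}|t|^\ell\,\Big|1_{\{|t|\le\beta\}}\,n^m(1-\lambda_t)^m\lambda_t^n
-q_n(t)^me^{-q_n(t)}\Big|\,dt\ll\frac1{b_n^{d+\ell}\log n}\,.
\]
In particular
$\int_{|t|\le\beta}|t|^\ell\,n^m|1-\lambda_t|^m|\lambda_t|^n\,dt\ll b_n^{-d-\ell}$.
\end{lem}

\begin{proof}
For $b_n^{-1/2}<|t|\le\beta$ we have $|\lambda_t|^n\le e^{-cn/b_n}$. Together
with the Gaussian tail bound, this shows that the region $|t|>b_n^{-1/2}$
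contributes less than any negative power of $n$.

For $|t|\le b_n^{-1/2}$, put $t=u/b_n$ and
$\delta(u)=|u|^2(1+\big|\log|u|\big|)$. The choice of $b_n$ ensures that
$2n\log b_n=b_n^2(1+O(1/\log n))$. By Proposition~\ref{proplambda}, both
$n(1-\lambda_t)$ and $-n\log\lambda_t$ are therefore equal to
\[
\frac n{b_n^2}\Big(\Sigma^2u\cdot u\,\log\frac{b_n}{|u|}+O(|u|^2)\Big)
=q_n(t)+O\Big(\frac{\delta(u)}{\log n}\Big).
\]
Since $\log(1/|t|)\ge\frac12\log b_n$, both $|\lambda_t|^n$ and $e^{-q_n(t)}$ are
at most $e^{-c'|u|^2}$, for some $c'>0$. Using
$|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$, we bound the integrand by a constant times
\[
\frac{|u|^\ell(1+\delta(u))^{m+1}e^{-c'|u|^2}}{b_n^\ell\log n}\,.
\]
The numerator is integrable on $\R^d$, and $dt=b_n^{-d}du$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We may assume $\|\phi\|_{(\eta)}=\|\psi\|_{(\eta)}=1$. The series defining
$\mathfrak K$ converge absolutely by \eqref{corr}. Fourier inversion and
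Proposition~\ref{propc} give, uniformly in $N$,
\begin{equation}\label{fourier}
\E\big[\phi\,1_{\{\kappa_n=N\}}\,\psi\circ\bar T^n\big]
=\frac1{(2\pi)^d}\int_{|t|\le\beta}e^{-it\cdot N}\lambda_t^n\,c_t(\phi,\psi)\,dt
+O(\rho^n)\,.
\end{equation}
Insert the expansion of $c_t$ and apply Lemma~\ref{gauss}. The remainder
$O(|t|^{4/3})$ contributes $O(b_n^{-d-4/3})$. In the constant and linear terms we
replace $1_{\{|t|\le\beta\}}\lambda_t^n$ by $e^{-q_n(t)}$. This costs
$O(|\E[\phi]\E[\psi]|\,b_n^{-d}/\log n)$ and $O(b_n^{-d-1}/\log n)$ respectively.
The theorem now follows from the identities
\begin{align*}
\frac1{(2\pi)^d}\int_{\R^d}e^{-it\cdot N-q_n(t)}\,dt
&=b_n^{-d}\,\Phi(N/b_n),\\
\frac1{(2\pi)^d}\int_{\R^d}it\,e^{-it\cdot N-q_n(t)}\,dt
&=-b_n^{-d-1}\,\nabla\Phi(N/b_n),
\end{align*}
the second of which is obtained by differentiating the first in $N$.\qed

\subsection{Proof of Theorem~\ref{decor}}
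Apply \eqref{fourier} to $\phi_L$, $\psi_{L'}$ and $N=L'-L$, and sum over $L$
and $L'$. We obtain
\begin{equation}\label{sum}
I_n=\frac1{(2\pi)^d}\int_{|t|\le\beta}\lambda_t^nD(t)\,dt+O(\rho^n),
\end{equation}
where
\begin{align}
D(t)&:=\sum_{L,L'}e^{it\cdot(L-L')}c_t(\phi_L,\psi_{L'})\nonumber\\
&\phantom{:}=\sum_{L,L'}e^{it\cdot(L-L')}\big(\E[\phi_L]\E[\psi_{L'}]
+it\cdot\mathfrak K(\phi_L,\psi_{L'})\big)+O(|t|^{4/3})\,.\label{D}
\end{align}

(a) By \eqref{D}, $D(t)=\mu(\phi)\mu(\psi)+O(|t|^{\min(\gamma,1)})$. Taking the
alternating sum multiplies the integrand in \eqref{sum} by $(1-\lambda_t)^m$. We
conclude by Lemma~\ref{gauss}, since
\[
\frac1{(2\pi)^d}\int_{\R^d}q_n^me^{-q_n}\,dt
=\frac{\Phi(0)}{b_n^d}\,\frac{\Gamma(m+d/2)}{\Gamma(d/2)}\,.
\]

(b) Splitting the series defining $\mathfrak K$ at $|j|=J$ and using
\eqref{corr}, we get
\[
|\mathfrak K(\phi_L,\psi_{L'})|\ll J\|\phi_L\|_\infty\|\psi_{L'}\|_\infty
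+\rho^J\|\phi_L\|_{(\eta)}\|\psi_{L'}\|_{(\eta)}\,.
\]
With $J=\lceil|t|^{-1/2}\rceil$, this yields
\[
\sum_{L,L'}|e^{it\cdot(L-L')}-1|\,|\mathfrak K(\phi_L,\psi_{L'})|
\ll J|t|+\rho^J\ll|t|^{1/2}.
\]
In the other term of \eqref{D} we use $e^{ix}=1+ix+O(|x|^\gamma)$. Hence
$D(t)=\mu(\phi)\mu(\psi)+t\cdot v+O(|t|^{\min(\gamma,4/3)})$ for some $v\in\C^d$.
We conclude by Lemma~\ref{gauss}, since $\int t\,e^{-q_n(t)}dt=0$.

(c) Here
\begin{align*}
D(t)&=(2\cos(t\cdot N)-2)\sum_{L'}e^{-it\cdot L'}c_t(h,\psi_{L'})\\
&=-(t\cdot N)^2\,\E[h]\mu(\psi)+O(|t|^{2+\gamma})\,.
\end{align*}
We conclude by Lemma~\ref{gauss}, since
$(2\pi)^{-d}\int(t\cdot N)^2e^{-q_n(t)}dt
=\Phi(0)\,b_n^{-d-2}\,\Sigma^{-2}N\cdot N$.\qed

\appendix

\section{Tail of the return time: proof of Theorem~\ref{return}}

As in \cite{PT}, we use the last visit decomposition of Dvoretzky and Erd\H os
\cite{DE}. Set $u_n=\bar\mu(\kappa_n=0)$, $v_k=\bar\mu(\tau_0>k)$ and
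$g_k=1_{\{\tau_0>k\}}-v_k\in\cF_0^k$. Then
\begin{equation}\label{last}
1=\sum_{n=0}^N\big(u_nv_{N-n}+e_{n,N-n}\big),\qquad
e_{n,k}:=\E\big[1_{\{\kappa_n=0\}}\,g_k\circ\bar T^n\big].
\end{equation}

We first show that $\sum_n\sup_k|e_{n,k}|<\infty$. Take $\beta$ so small that
$c_t(1,1)\ne0$ for $|t|\le\beta$. By Proposition~\ref{propc},
$\lambda_t=\lim_n\chi_{n+1}(t)/\chi_n(t)$ for such $t$. As $\kappa_n$ is
symmetric, $\lambda_t$ is real. Apply Lemma~\ref{tower} with $h=1$, $g=g_k$ and
$m=\lceil(\log n)^2\rceil$. Since $g_k$ is real and centred,
\[
\operatorname{Re}G_m(t)=\E\big[(\cos(t\cdot\kappa_m)-1)\,g_k\circ\bar T^m\big]
=O\big((m|t|)^{3/2}\big).
\]
Now $e_{n,k}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\operatorname{Re}G_n(t)\,dt$. Hence
\eqref{rec}, \eqref{far} and Lemma~\ref{gauss} give, for large $n$,
\[
\sup_k|e_{n,k}|\ll m^{3/2}b_{n-m}^{-d-3/2}+\theta^m+\theta_\beta^n\,,
\]
which is summable in $n$.

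Since $(v_k)$ is non-increasing, \eqref{last} now gives
$v_N\sum_{n\le N}u_n\ll1$. By Theorem~\ref{main},
$u_n\sim\Phi(0)(n\log n)^{-d/2}$, so $\sum u_n=\infty$ and $v_N\to0$. As
$|e_{n,k}|\le2v_k$, dominated convergence in \eqref{last} yields
$\sum_{n\le N}u_nv_{N-n}\to1$. The generating functions $U(z)=\sum u_nz^n$ and
$V(z)=\sum v_nz^n$ thus satisfy $U(z)V(z)\sim x$ as $z\uparrow1$, where
$x=1/(1-z)$.

We finish with Karamata's theorem \cite[Section~XIII.5]{Feller}. For $a_n\ge0$,
$p\ge0$ and $\ell$ slowly varying, it states that $\sum a_nz^n\sim x^p\ell(x)$ if
and only if $\sum_{n\le N}a_n\sim N^p\ell(N)/\Gamma(p+1)$. If $(a_n)$ is monotone
and $p>0$, this is also equivalent to $a_N\sim N^{p-1}\ell(N)/\Gamma(p)$. Applied
to $(u_n)$, it gives $U(z)\sim\Phi(0)\log\log x$ if $d=2$, and
$U(z)\sim\Phi(0)\sqrt{\pi x/\log x}$ if $d=1$. Applied to $(v_n)$, it then gives
\[
v_N\sim\frac1{\Phi(0)\log\log N}\quad\mbox{if }d=2,\qquad
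v_N\sim\frac1{\pi\Phi(0)}\sqrt{\frac{\log N}N}\quad\mbox{if }d=1.
\]
Since $\Phi(0)=((2\pi)^d\det\Sigma^2)^{-1/2}$, this is Theorem~\ref{return}.\qed

\end{document}
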